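\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newproof{proof}{Proof}
\newcommand{\nsd}{\chi'_\Sigma}
\newcommand{\done}{$~\blacksquare$}

\begin{document}
\title{The neighbour sum distinguishing index of planar and degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nsd(G)$ be the least $K$ such that $G$ has a proper edge colouring with $1,\ldots,K$ in which adjacent vertices have distinct sums of incident colours. Bonamy and Przyby{\l}o proved that $\nsd(G)\le\Delta+1$ for planar graphs with no isolated edges and maximum degree $\Delta\ge28$. We prove this bound for $\Delta\ge15$. For $\Delta\ge16$ we determine the index exactly: it is $\Delta+1$ if two vertices of degree $\Delta$ are adjacent, and $\Delta$ otherwise. The same formula is proved, without planarity, for all $m$-degenerate graphs with $\Delta\ge10^7m$. This condition is optimal up to the constant factor.
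\end{abstract}

\maketitle

\section{Introduction}

\emph{In a proper edge colouring with $\Delta$ colours, all vertices of degree $\Delta$ see the same colours.} One more colour is therefore needed if two such vertices are adjacent and have to be told apart. We show that in sparse graphs of large maximum degree this is the only obstacle, even if vertices must be told apart by the sums of their colours.

Distinguishing by sums goes back to the irregularity strength of Chartrand et al.~\cite{Chartrand}. Its local version is the 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, proved by Keusch~\cite{Keusch}. Here we deal with proper colourings. For a colouring $c:E\to\{1,\ldots,K\}$ of a simple graph $G=(V,E)$, let $s(v)$ be the sum of the colours at $v$. Adjacent vertices $u,v$ are in \emph{conflict} if $s(u)=s(v)$. If $G$ has no isolated edges, the least $K$ admitting a proper colouring without conflicts is the \emph{neighbour sum distinguishing index} $\nsd(G)$. Flandrin et al.~\cite{Flandrin} proposed the following.

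\begin{conjecture}\label{conj}
Every connected graph $G\ne C_5$ with at least three vertices satisfies $\nsd(G)\le\Delta(G)+2$.
\end{conjecture}

Przyby{\l}o~\cite{Prz} proved that $\nsd(G)\le\Delta+95\sqrt\Delta$ for large $\Delta=\Delta(G)$. Recall that a graph is \emph{$m$-degenerate} if each of its subgraphs has a vertex of degree at most $m$. For such graphs Przyby{\l}o and Wong~\cite{PW} obtained the bound $\Delta+3m-1$, and Hu et al.~\cite{HCLM} obtained $\max\{\Delta+2,7\}$ for $m=2$. Hocquard and Przyby{\l}o~\cite{HP} showed that $\Delta+1$ colours suffice if $\Delta\ge6$ and the maximum average degree is less than $3$. For planar graphs, Wang, Chen and Wang~\cite{WCW} gave the bound $\max\{\Delta+10,25\}$. The work closest to ours is that of Bonamy and Przyby{\l}o~\cite{BP}, whose theorem appears to be the strongest known for planar graphs of large maximum degree.

\begin{theorem}[\cite{BP}]\label{thm:BP}
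If $G$ is planar, has no isolated edges and $\Delta(G)\ge28$, then $\nsd(G)\le\Delta(G)+1$.
\end{theorem}

We lower $28$ to $15$, find the exact value of the index from $16$ on, and extend the exact formula to all graphs whose maximum degree exceeds a constant multiple of their degeneracy. In particular, Conjecture~\ref{conj} holds for planar graphs with $\Delta\ge14$. We do not settle it for planar graphs with $\Delta\le13$, and we do not claim that the thresholds $15$ and $16$ are optimal.

More was known for the weaker problem of Zhang, Liu and Wang~\cite{ZLW}, where neighbours need only have distinct \emph{sets} of colours. Bonamy, Bousquet and Hocquard~\cite{BBH} proved that $\Delta+1$ colours then suffice for planar graphs with $\Delta\ge12$, and whenever $\Delta$ is large in terms of the maximum average degree. Wang and Huang~\cite{WH} characterised the planar graphs with $\Delta\ge16$ for which $\Delta$ colours suffice; see~\cite{HLW} for a lower threshold. Theorem~\ref{thm:planar} below strengthens their characterisation from sets to sums.

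The planar proof takes several ideas from~\cite{BP}: trimming of lists, splitting of vertices, exchanges of colours at a vertex, and removal of some small vertices before discharging. We combine these with a postponement of all edges of small degree sum, a device also used in~\cite{Prz}, and with the polynomial method of Alon, Nathanson and Ruzsa~\cite{ANR}. For degenerate graphs we use a different argument, in which an expander reserves a few colours for many of the edges.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph with maximum degree $\Delta$ and no isolated edges. Then $\nsd(G)\le\max\{\Delta+1,16\}$. If $\Delta\ge16$, then
\begin{equation}\label{eq:exact}
\nsd(G)=\begin{cases}\Delta+1&\text{if two vertices of degree $\Delta$ are adjacent,}\\ \Delta&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:deg}
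Formula~\eqref{eq:exact} holds for every $m$-degenerate graph $G$, $m\ge1$, with maximum degree $\Delta\ge10^7m$ and no isolated edges.
\end{theorem}

Theorem~\ref{thm:deg} applies to graphs of large maximum degree in every class of bounded maximum average degree, such as a proper minor-closed class. The constant has not been optimised, but a linear condition is necessary. Indeed, the complete graph of even order $n\ge4$ has $\Delta=m=n-1$ and needs more than $n$ colours. Otherwise its vertices would miss distinct colours, so each colour would be missed exactly once, which parity forbids.

Call a graph \emph{$K$-admissible} if its maximum degree is at most $K$ and no two vertices of degree $K$ are adjacent. A proper edge colouring with $1,\ldots,K$ is \emph{good} if conflicts occur only between the ends of isolated edges. The lower bounds in~\eqref{eq:exact} are clear, so both theorems follow from the next one.

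\begin{theorem}\label{thm:main}
A $K$-admissible graph has a good colouring if
(i) it is planar and $K\ge16$, or
(ii) it is $m$-degenerate and $K\ge10^7m$, where $m\ge1$.
\end{theorem}

Fix $K$ (and $m$), and suppose that one of the two parts fails. Among its counterexamples without isolated vertices, let $G$ have the fewest edges and, subject to this, the most vertices. Then $G$ is connected and has at least two edges. To \emph{colour by minimality} means to take a good colouring of a graph that precedes $G$ in this order, isolated vertices being ignored.

An \emph{$r$-vertex} is a vertex of degree $r$, and a $1$-vertex is \emph{pendant}. An edge $uv$ is \emph{light} if $d(u)+d(v)\le(K+3)/2$, which is always the case if $d(u)+d(v)\le9$. Let $M$ be the set of light edges. The ends of a light edge are \emph{covered}, and each is the \emph{mate} of the other. An edge $uv\notin M$ is \emph{safe} if it has a covered end, or an end of degree $K$, or if its ends can be named so that
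\begin{equation}\label{eq:safe}
\tbinom{d(u)}2>(d(v)-1)K.
\end{equation}
The other edges outside $M$ are \emph{critical}. Finally, put
\[
\varphi(v)=\begin{cases}d(v)-1&\text{if $v$ is covered or $d(v)\le2$,}\\ 2d(v)-2&\text{otherwise.}\end{cases}
\]

\section{Forbidden configurations}

An \emph{appendage} of a vertex $u$ is a pendant neighbour of $u$, a neighbour of degree $2$ lying in a triangle, or a pair of adjacent $3$-vertices both adjacent to $u$. Two adjacent $3$-vertices with two common neighbours form a \emph{diamond}. We shall exclude the following configurations.

\begin{itemize}
\item[$(C_1)$] A vertex $u$ with two neighbours of degree at most $r$, where $3d(u)+4r\le2K+4$.
\item[$(C_2)$] Two adjacent light edges, or a light edge with a pendant end.
\item[$(C_3)$] A safe edge $uv$ with $\varphi(u)+\varphi(v)<K$.
\item[$(C_4)$] A common neighbour $u$ of mates $v,w$ such that $d(u)\le9$; or $d(u)=10$ and $d(v)=d(w)=3$; or $d(u)=11$ and $v,w$ form a diamond.
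\item[$(C_5)$] A triangle whose degrees are at most $(4,6,7)$, $(5,5,7)$ or $(5,6,6)$, coordinatewise.
\item[$(C_6)$] An induced path whose consecutive vertices have degrees $4,6,6,4$ in $G$.
\item[$(C_7)$] A covered $2$-vertex in a triangle, two adjacent $2$-vertices, or two $2$-vertices with the same neighbours.
\item[$(C_8)$] A $3$-vertex and a $4$-vertex that are adjacent and have two common neighbours.
\item[$(C_9)$] A vertex with two appendages that are not both pendant vertices.
\end{itemize}

We first prepare the tools. Everything before Lemma~\ref{lem:config} applies to both parts of Theorem~\ref{thm:main}. The next two lemmas adapt the list trimming and the first configuration of~\cite{BP}.

\begin{lemma}\label{lem:two}
Let $A,B,Z$ be finite sets of integers with $|A|,|B|>|Z|$. The sums $a+b$ with $a\in A$, $b\in B$ and $a-b\notin Z$ take at least $|A|+|B|-2|Z|-1$ values.
\end{lemma}
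\begin{proof}
Let $a_0=\min A$ and $B'=\{b\in B:a_0-b\notin Z\}$. Let $b_0=\max B'$ and $A'=\{a\in A:a-b_0\notin Z\}$. The sets $a_0+B'$ and $A'+b_0$ have only $a_0+b_0$ in common.\done
\end{proof}

\begin{lemma}\label{lem:C12}
The graph $G$ contains neither $(C_1)$ nor $(C_2)$.
\end{lemma}
\begin{proof}
Let $v,w$ be the two neighbours in $(C_1)$, and put $D=d(u)$. Colour $G-\{uv,uw\}$ by minimality. Suppose first that $vw\notin E$. For $uv$ we exclude the $D-2$ colours at $u$, at most $r-1$ colours at $v$, at most $r-1$ colours causing a conflict of $v$ with a neighbour other than $u$, and one colour causing a conflict of $u$ with $w$. Do the same for $uw$. Both lists have at least $K-D-2r+3$ colours, and the difference $0$ is forbidden. If $vw\in E$, the conflict of $v$ with $w$ instead forbids a second difference, and the bound on the lists grows by one.

In both cases Lemma~\ref{lem:two} applies, as $2(K-D-2r+2)\ge D>0$. It gives at least $2K-2D-4r+3\ge D-1$ sums at $u$. One of them differs from the sums of the other $D-2$ neighbours, so $G$ has a good colouring, a contradiction.

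Two light edges at $u$ give $(C_1)$ with $r=\lfloor(K+3)/2\rfloor-d(u)$. If a light edge $uv$ has a pendant end $v$, colour $G-uv$ by minimality. At most $2(d(u)-1)<K$ colours are forbidden for $uv$, and $v$ cannot be in conflict with $u$.\done
\end{proof}

Thus $M$ is a matching, and covered vertices have degrees between $2$ and $(K-1)/2$. A \emph{precolouring} is a proper colouring of $G-M$ in which the ends of every light edge and of every critical edge have distinct sums.

\begin{observation}\label{obs:pre}
The graph $G$ has no precolouring.
\end{observation}
\begin{proof}
Given one, colour the edges $vw\in M$ one at a time. Keep the colouring proper, and make the sums at $v$ and $w$ differ from the current sums of their other neighbours. This forbids at most $2(d(v)+d(w)-2)<K$ colours and preserves $s(v)\ne s(w)$. At the end no covered vertex is in a conflict, and critical edges have none either. A vertex of degree $K$ has a larger sum than any of its neighbours. If~\eqref{eq:safe} holds, then $s(u)-c(uv)\ge\binom{d(u)}2>s(v)-c(uv)$. So the colouring is good, a contradiction.\done
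\end{proof}

To \emph{precolour $G-F$}, for a nonempty edge set $F$, means to colour $G-F$ by minimality and erase the colours on $M$. The result meets every requirement of a precolouring that involves no end of an edge of $F$.

A neighbour of degree $D$ of an uncovered $r$-vertex satisfies $K\le2D+2r-4$. Substituting into~\eqref{eq:safe} gives the following.
\begin{itemize}
\item[(S1)] The neighbours of an uncovered vertex of degree at most $2$ have degree at least $8$, and its edges satisfy~\eqref{eq:safe}. It is never in a conflict in a proper colouring of $G$.
\item[(S2)] Every edge between an uncovered $3$-vertex and a vertex of degree at least $10$ is safe.
\end{itemize}
This explains the definition of $\varphi$. Suppose that $uv$ is the only uncoloured edge of $G-M$ at $v$, and the sums of the neighbours of $v$ other than $u$ are fixed. Then properness at $v$, together with the requirements between $v$ and these neighbours, forbids at most $\varphi(v)$ colours for $uv$.

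We use Alon's Combinatorial Nullstellensatz~\cite{Alon}: if a real polynomial $P$ has a nonzero coefficient at a monomial $\prod x_i^{t_i}$ of degree $\deg P$, and $|L_i|>t_i$ for all $i$, then $P$ is nonzero somewhere on $\prod L_i$. Part (a) of the next lemma is in essence the theorem on restricted sums from~\cite{ANR}. The positivity used in part (b) is known in the theory of Boolean product polynomials~\cite{BBT}; we include the argument.

\begin{lemma}\label{lem:star}
Let $u$ be an uncovered vertex of degree $D$ incident with $N$ critical edges. Let $v_1,\ldots,v_p$ be pairwise non-adjacent neighbours of $u$, and let $f_i\ge\varphi(v_i)$ be integers. Put
\[
\lambda_i=K-D-\max_{j\le i}(f_j-j+1),\qquad n=\lambda_1+\cdots+\lambda_p .
\]
\begin{itemize}
\item[(a)] If $\lambda_p\ge0$ and all edges $uv_i$ are safe, then $n<N$.
\item[(b)] If $p\ge2$, $\lambda_1\ge2$ and $\lambda_p\ge1$, then $n<D$.
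\end{itemize}
\end{lemma}
\begin{proof}
Precolour $G-\{uv_1,\ldots,uv_p\}$. The colour $x_i$ of $uv_i$ has a list of at least $K-(D-p)-f_i>\lambda_i+p-i$ values. It remains to make the $x_i$ distinct and to deal with the critical edges at $u$. Put $S=\sum x_i$ and $W=\prod_{i<j}(x_i-x_j)$. An edge $uv_i$ forbids one value of $S-x_i$, and any other edge at $u$ forbids one value of $S$.

The sequence $\lambda$ is a partition of $n$. Let $e_k$ be the $k$th elementary symmetric polynomial. By Pieri's rule~\cite[Section I.5]{Mac}, the coefficient of $\prod x_i^{\lambda_i+p-i}$ in $We_kS^{n-k}$ is the number $t_k$ of standard Young tableaux of shape $\lambda$ whose first column begins with $1,\ldots,k$. Clearly $t_0\ge t_1\ge\cdots$ and $t_0>0$.

Suppose (a) fails. After adding superfluous conditions on $S$, we must find a non-root of a polynomial whose part of top degree is $WS^n$. The relevant coefficient is $t_0>0$, so a precolouring exists, a contradiction.

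If (b) fails, the part of top degree can be taken to be
\[
WS^{n-p}\prod_{i=1}^p(S-x_i)=\sum_{k=0}^p(-1)^kWe_kS^{n-k}.
\]
The coefficient is $t_0-t_1+\cdots+(-1)^pt_p$. For even $p$ it is at least $t_p$, which is positive as $\lambda_p\ge1$. For odd $p$ it is at least $t_{p-1}-t_p$. This is positive too, since $\lambda_1\ge2$ allows us to put $1,\ldots,p-1$ in the first column and $p$ in the first row. Again a precolouring exists.\done
\end{proof}

\begin{lemma}\label{lem:config}
In case (i) of Theorem~\ref{thm:main}, $G$ contains none of $(C_3)$--$(C_9)$.
\end{lemma}

We prove this in a sequence of claims. Each of them constructs a good colouring or a precolouring of $G$ from the configuration. The exchanges of colours in Claims~\ref{cl:7}--\ref{cl:9} are modelled on those in~\cite{BP}.

\begin{claim}
There is no $(C_3)$. Consequently:
\begin{itemize}
\item[(S3)] A neighbour $t$ of a covered vertex $v$, other than its mate, is uncovered and has degree at least $6$. If $d(v)\le6$, then $d(t)\ge7$.
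\end{itemize}
\end{claim}
\begin{proof}
Precolour $G-uv$. Fewer than $K$ colours are forbidden for $uv$, so $(C_3)$ is excluded. In (S3) the edge $vt$ is safe. Every covered vertex has $\varphi\le(K-3)/2$, so $\varphi(t)\ge(K+3)/2>9$ and $t$ is uncovered. If $d(v)\le6$, then $\varphi(t)\ge11$.\done
\end{proof}

\begin{claim}
There is no $(C_4)$.
\end{claim}
\begin{proof}
Put $D=d(u)$ and precolour $G-\{uv,uw\}$. In the first two cases, properness leaves lists of sizes at least $K-D-d(v)+4>2$ and $K-D-d(w)+4>2$ for the two edges. Two differences are forbidden, one by properness and one by $s(v)\ne s(w)$. Lemma~\ref{lem:two} gives at least $2K-2D-d(v)-d(w)+3$ sums. This integer is at least $(3K-33)/2>7$ if $D\le9$, and at least $9$ in the second case. So it exceeds $D-2$, which bounds the number of critical edges at $u$.

In the third case let $a,b$ be the colours joining $v,w$, respectively, to their other common neighbour. At least $7$ colours are free at $u$, and pairs of distinct free colours have at least $11$ sums. Choose a pair $\{x,y\}$ with $x+y\ne a+b$ that satisfies the at most $9$ critical edges at $u$. If $\{x,y\}$ is disjoint from $\{a,b\}$, both assignments to $uv,uw$ are proper, and one of them gives $s(v)\ne s(w)$. Otherwise we may assume by symmetry that $x=b$ and $y\notin\{a,b\}$. Colour $uv$ with $x$ and $uw$ with $y$.\done
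\end{proof}

\begin{claim}
There is no $(C_5)$.
\end{claim}
\begin{proof}
Let the degrees be at most $\alpha,\beta,\gamma$, and let $x,y,z$ be the colours of the respective opposite edges. Delete the three edges and colour by minimality. Properness leaves lists of sizes at least $20-\beta-\gamma$, $20-\alpha-\gamma$ and $20-\alpha-\beta$. Each difference of two variables must avoid two values. The sums $y+z$, $x+z$, $x+y$ must avoid $\alpha-2$, $\beta-2$, $\gamma-2$ values. The corresponding polynomial has top part
\[
(x^2-y^2)^2(x^2-z^2)^2(y^2-z^2)^2(y+z)^{\alpha-4}(x+z)^{\beta-4}(x+y)^{\gamma-4}.
\]
Its terms linear in $x$ add up to
\[
xy^{\gamma-1}z^{\beta-1}(y^2-z^2)^2(y+z)^{\alpha-4}\big((\beta-4)y+(\gamma-4)z\big).
\]
From this we read off the following coefficients, and the Nullstellensatz applies in each case.
\[
\begin{array}{c|c|c|r}
(\alpha,\beta,\gamma)&\text{list sizes}&\text{monomial}&\text{coefficient}\\\hline
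(4,6,7)&7,9,10&xy^8z^8&-6\\
(5,5,7)&8,8,10&xy^7z^9&4\\
(5,6,6)&8,9,9&xy^8z^8&-8
\end{array}
\]
\done
\end{proof}

\begin{claim}
There is no $(C_6)$.
\end{claim}
\begin{proof}
Delete the edges of the path, colour by minimality, and let $x,y,z$ be their colours in order. For each of $x,z$ we exclude $7$ adjacent colours and $3$ colours causing a conflict of the $4$-vertex with a neighbour off the path. For $y$ we exclude $8$ adjacent colours and $2$ colours causing a conflict on an end edge. Each list retains at least $6$ colours. Each difference of two variables must avoid one value, and each of $x+y$, $z+y$ must avoid four. The top part is $(x-z)F(x)F(z)$, where
\[
F(x)=(x-y)(x+y)^4=x^5+3x^4y+2x^3y^2-2x^2y^3-3xy^4-y^5.
\]
The coefficient of $x^5y^2z^4$ is $9-2\ne0$.\done
\end{proof}

To \emph{split} a $2$-vertex is to replace it with two pendant vertices, one on each of its edges. The resulting graph can be coloured by minimality.

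\begin{claim}\label{cl:7}
There is no $(C_7)$.
\end{claim}
\begin{proof}
Let a $2$-vertex $v$ with mate $w$ lie in a triangle $uvw$, and precolour $G-vw$. We are done unless $c(uv)=s(w)$. As $c(uv)\ne c(uw)$, the colour of $uv$ then exceeds every colour at $w$. Exchange the colours of $uv$ and $uw$. This decreases $s(v)$, increases $s(w)$ and preserves $s(u)$.

Two adjacent $2$-vertices are mates, so they lie in no triangle. Contract their edge and colour by minimality. The two edges next to it get distinct colours, so erasing the colours on $M$ gives a precolouring of $G$.

Two $2$-vertices with the same neighbours $u,u'$ are uncovered, by $(C_2)$ and (S3). Split both and colour by minimality. If one of them sees the same colour twice, exchange the colours of their edges to $u$. The colouring of $G$ is now proper, and it is good by (S1).\done
\end{proof}

\begin{claim}
There is no $(C_8)$.
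\end{claim}
\begin{proof}
Let $d(v)=3$ and $d(w)=4$, with common neighbours $u,u'$. Precolour $G-vw$. Let $vu,vu',wu,wu'$ have colours $a,a',b,b'$, and let $e$ be the third colour at $w$. We may assume that $a+a'=b+b'+e$. If $e\notin\{a,a'\}$, exchange $a$ with $b$ at $u$ and $a'$ with $b'$ at $u'$. Then $s(w)-s(v)=2e$. Otherwise, say $e=a$. Then $a'=b+b'$, and exchanging $a'$ with $b'$ at $u'$ is proper and gives $s(w)-s(v)=2b$.\done
\end{proof}

\begin{claim}\label{cl:9}
There is no $(C_9)$.
\end{claim}
\begin{proof}
Appendages that are single vertices are uncovered, by $(C_2)$ and $(C_7)$. Suppose first that $u$ has two of them, $z$ and $z'$, with $z$ in a triangle $uzx$. Split $z$ and colour by minimality. By (S1) we are done unless $uz$ and $zx$ have the same colour $a$. Let $b=c(uz')$ and $e=c(ux)$. If $a$ does not appear at $z'$, exchange the colours of $uz$ and $uz'$. Otherwise give $a$ to $ux$, $e$ to $zx$ and $uz'$, and $b$ to $uz$. The colouring becomes proper, and only the sums at $z,z'$ change, so it is good.

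Now let one appendage of $u$ be a pair $v,w$. Precolour $G-vw$, assume that $s(v)=s(w)$, and let $a=c(uv)$, $b=c(uw)$. Exchanging these two colours gives a precolouring unless $v$ and $w$ both see exactly $a$ and $b$. In that case it suffices to exchange $a$ or $b$, at $u$, with the colour of an edge $uz$ leading to the other appendage. This separates $s(v)$ from $s(w)$, so we only need to check that $z$ accepts $a$ or $b$.

A single vertex $z$ forbids at most one colour. In a pair $z,z'$, the vertex $z$ forbids only the colour $e$ of its other coloured edge and the colour $s(z')-e$. If it forbids both $a$ and $b$, then $a+b=s(z')$. The same holds with $z,z'$ interchanged. Since $s(z)\ne s(z')$, one of them accepts $a$ or $b$.\done
\end{proof}

\section{The graph $G$ is not planar}

In this section we consider case (i) of Theorem~\ref{thm:main}. Whenever Lemma~\ref{lem:star} is used with numerical values, we list $\lambda$ for $K=16$; the values only grow with $K$.

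\subsection{Removing the appendages}

Obtain a planar graph $H$ from $G$ as follows.
\begin{enumerate}
\item Delete all pendant vertices, all $2$-vertices lying in triangles, and both vertices of every diamond.
\item Replace each remaining $2$-vertex with an edge joining its neighbours.
\item Contract each edge between two $3$-vertices having exactly one common neighbour, and keep one of the two parallel edges. The new vertex is regarded as a covered $3$-vertex whose mate is absent.
\end{enumerate}
By $(C_2)$ these operations do not interfere with one another, and by $(C_7)$ the graph $H$ is simple. It is nonempty, since every deleted vertex has a neighbour that stays.

We write $h(v)$ for the degree in $H$, while $d(v)$ and the term $r$-vertex still refer to $G$. A vertex loses two neighbours for a diamond among its appendages, and one for any other appendage. Covered vertices have no appendages, by (S3) and $(C_7)$.

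By (S1) and $(C_4)$, a vertex with an appendage has degree at least $8$, and if it has only one, then $h\ge7$. If $u$ has $p\ge2$ appendages, they are pendant by $(C_9)$. Lemma~\ref{lem:star}(a) then gives
\begin{equation}\label{eq:pend}
p(K-d(u))<N\le h(u),
\end{equation}
where $N$ counts the critical edges at $u$. In particular $N>0$, so $d(u)<K$. It follows that $H$ has minimum degree at least $3$.

A vertex $v$ of $H$ is \emph{low} if $d(v)\le6$, and \emph{high} otherwise. Low vertices have $h(v)=d(v)$. All low vertices except the uncovered $6$-vertices are called \emph{clients}. They are of three types:
\begin{itemize}
\item type $A$: $3$-vertices, and covered $4$- and $5$-vertices (here $\varphi\le4$);
\item type $B$: uncovered $4$-vertices and covered $6$-vertices (here $\varphi\le6$);
\item type $C$: uncovered $5$-vertices (here $\varphi=8$).
\end{itemize}

\begin{observation}\label{obs:H}
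The following hold in $H$.
\begin{itemize}
\item[(a)] If a vertex is of type $A$, or is low and covered, then its neighbours other than its mate are high. The edges at an uncovered low vertex are edges of $G$.
\item[(b)] An uncovered $4$-vertex has at most one low neighbour. This is an uncovered $6$-vertex, called its \emph{partner}. A partner is adjacent to no other client and to no other partner.
\item[(c)] Each of two adjacent vertices of type $C$ has no further low neighbour.
\end{itemize}
\end{observation}
\begin{proof}
Part (a) follows from (S3), as an edge between a low vertex and a vertex of degree at most $3$ is light.

The low neighbours of an uncovered $4$-vertex $v$ are thus uncovered $6$-vertices, and $(C_1)$ with $r=6$ allows only one, say $w$. Another client adjacent to $w$ would be an uncovered $4$- or $5$-vertex, hence not adjacent to $v$. This contradicts Lemma~\ref{lem:star}(b) at $w$, with $f=(6,8)$ and $\lambda=(4,3)$. Two adjacent partners and their $4$-vertices would now form $(C_6)$.

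In (c), two low neighbours of degrees $5$ and at most $6$ are non-adjacent by $(C_5)$. Lemma~\ref{lem:star}(b) with $f=(8,10)$ and $\lambda=(3,2)$ gives a contradiction.\done
\end{proof}

\subsection{Euler's formula}

Fix a plane embedding of one component of $H$. Give each of its vertices $v$ the weight $h(v)-6$, and each face of length $\ell$ the weight $2\ell-6$. By Euler's formula the total weight is $-12$.

A \emph{corner} at $v$ is an incidence of $v$ with a face, so there are $h(v)$ of them. A face is \emph{large} if its length is at least $4$. Since the minimum degree is at least $3$, faces of length at most $5$ are bounded by cycles.

\subsection{Discharging rules}

\begin{itemize}
\item[$R_1$] At each of its corners, a large face gives $1$ to a vertex of type $A$, and $\frac12$ to any other low vertex.
\item[$R_2$] If a triangular face contains exactly one client, each high vertex of the face gives it $\frac12$, $\frac14$ or $\frac16$, according as its type is $A$, $B$ or $C$.
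\item[$R_3$] Let $vwu$ be a triangular face, where $w$ is the partner of $v$; so $u$ is high. Then $w$ gives $\frac14$ to $v$. If the other face at the edge $wu$ is also triangular, then $u$ gives $\frac14$ to $w$ in that face.
\item[$R_4$] Finally, two low mates that both belong to $H$ share their weights equally.
\end{itemize}

\subsection{Discharging balance}

\begin{lemma}\label{lem:balance}
All final weights are non-negative.
\end{lemma}
\begin{proof}
\emph{Faces.} A triangular face keeps weight $0$. A face of length $\ell\ge6$ gives at most $\ell\le2\ell-6$. By Observation~\ref{obs:H}(a), none of three consecutive low vertices on a face is of type $A$. So a face of length $5$ either has a high vertex or gives only halves, and gives at most $4$. A face of length $4$ either has two high vertices or gives only halves, and gives at most $2$.

\medskip\noindent\emph{Low vertices.} Let $v$ be low.
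\begin{itemize}
\item Assume $v$ is of type $A$ or is a covered $6$-vertex. At each corner not containing the edge to a low mate, it receives $1$ or $\frac12$, respectively. This suffices if $v$ has no low mate in $H$. Otherwise there are $d(v)-2$ such corners. They bring its weight to $-2,0,2,2$ for $d(v)=3,4,5,6$. After $R_4$, only mates of degrees $3,4$ or $3,3$ can remain negative. For degrees $3,4$, their edge has a large face on at least one side by $(C_8)$, which adds $2$. For degrees $3,3$, they have no common neighbour by the construction of $H$, and the two sides add $4$.
\item Assume $v$ is an uncovered $4$-vertex. By Observation~\ref{obs:H}(b), it receives $\frac12$ at each corner.
\item Assume $v$ is of type $C$; it needs $1$. If it has a neighbour of type $C$, each of the three corners avoiding that edge brings at least $\frac13$, by Observation~\ref{obs:H}(c). Otherwise its low neighbours are uncovered $6$-vertices. By $(C_5)$, no triangular face at $v$ contains two of them, so each corner brings at least $\frac16$. As $5$ is odd, some corner belongs to a large face or to a triangle with two high vertices, and brings at least $\frac13$.
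\item Assume $v$ is an uncovered $6$-vertex. It pays only as a partner. For each payment of $\frac14$, it receives at least $\frac14$ at the next corner on the same side, by $R_1$ or $R_3$.
\end{itemize}

\noindent\emph{High vertices.} Let $u$ be high, with $D=d(u)$ and $h=h(u)$. Let $a$ be the number of its neighbours of type $A$ in $H$, and let $\pi$ be the total weight it gives. We must show that $\pi\le h-6$.

A face in which $u$ pays by $R_3$ contains no client and only one partner, by Observation~\ref{obs:H}(b). So $u$ pays at most once at each corner. Hence $\pi\le h/2$, and
\begin{equation}\label{eq:pi}
\pi\le\frac h4+\frac a2,\qquad\text{and}\qquad\pi\le\frac h6+\frac{2a}3\quad\text{if $u$ has no neighbour of type $B$.}
\end{equation}
Attribute a payment under $R_3$ to the $4$-vertex concerned. Then each adjacent client costs $u$ at most $1$, and one of type $B$ or $C$ costs at most $\frac34$. If $D=7$, then $u$ pays nothing by $R_3$ because of $(C_5)$, and a client of type $B$ or $C$ costs at most $\frac12$. We also note a parity property. If $h$ is odd and $u$ has no neighbour of type $B$, then $u$ pays nothing at some corner, since clients and non-clients cannot alternate around $u$.

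If $h\ge12$, then $\pi\le h/2\le h-6$. Let $h=11$. If $u$ has a neighbour of type $B$ or $C$, the two corners containing it cost at most $\frac14$ each. Otherwise some corner costs nothing. In both cases $\pi\le5$. If $u$ is covered, then $h\ge7$, and by (S3) only its mate can be an adjacent client, so $\pi\le1$.

Assume from now on that $u$ is uncovered and $h\le10$. By~\eqref{eq:pi}, we are done if
\begin{equation}\label{eq:enough}
h=8,\ a=0;\qquad\text{or}\qquad h=9,\ a\le1;\qquad\text{or}\qquad h=10,\ a\le3.
\end{equation}

Each client adjacent to $u$ in $H$ is \emph{represented} by a neighbour of $u$ in $G$. This is the client itself, or its removed mate of degree $2$, or one of the two $3$-vertices contracted into it. Representatives of types $A,B,C$ have $\varphi\le4,6,8$, respectively. By (S3), two adjacent representatives are mates or are both of type $C$. Thus adjacent representatives of type $A$ form a matching, and by $(C_4)$ no two representatives are mates if $D\le9$. If $D\ge10$, the edges from $u$ to representatives of type $A$ are safe, by (S2).

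For $K=16$, one of any two mates has $\varphi\le3$. We use $f_i=3$ for it below. This is harmless for $K\ge17$, where $f_i=4$ gives values $\lambda_i$ that are at least as large.

\medskip\noindent\emph{Case 1: $u$ has no appendage}, so $h=D$. For $D\le9$ we apply Lemma~\ref{lem:star}(b).
\begin{itemize}
\item $D=7$. The representatives are pairwise non-adjacent, by $(C_5)$. Taking $f=(4,8)$, $\lambda=(5,2)$ shows that a client of type $A$ is the only adjacent client. Taking $f=(6,8,8)$, $\lambda=(3,2,2)$ shows that if one is of type $B$, there are at most two. If all are of type $C$, parity gives $\pi\le6\cdot\frac16$. In each case $\pi\le1$.
\item $D=8$. Taking $f=(4,4)$, $\lambda=(4,4)$ gives $a\le1$. Let $a=1$. If there is no neighbour of type $B$, then $\pi\le2$ by~\eqref{eq:pi}. Otherwise $f=(4,6,8)$, $\lambda=(4,3,2)$ excludes a third client, and $\pi\le\frac74$.
\item $D=9$. Let $a\ge2$. Taking $f=(4,4,6)$, $\lambda=(3,3,3)$ shows that $a=2$ and there is no neighbour of type $B$. So $\pi<3$ by~\eqref{eq:pi}.
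\item $D=10$. If $a\ge4$, then $N\le6$. Four representatives of type $A$ either include three pairwise non-adjacent ones or form two pairs of mates. Use $f=(4,4,4)$, $\lambda=(2,2,2)$ or $f=(3,3)$, $\lambda=(3,3)$. Both contradict Lemma~\ref{lem:star}(a), so $a\le3$.
\end{itemize}

\noindent\emph{Case 2: the only appendage of $u$ is a single vertex $z$.} Then $h=D-1$, $8\le D\le11$ and $\varphi(z)\le1$. By (S1), the edge $uz$ is safe and $z$ is adjacent to no representative. We apply Lemma~\ref{lem:star} to $z$ and one representative.
\begin{itemize}
\item $D=8$. Part (b) with $f=(1,8)$, $\lambda=(7,1)$ shows that no client is adjacent to $u$.
\item $D=9$. Part (b) with $f=(1,4)$, $\lambda=(6,4)$ gives $a=0$.
\item $D=10$. If $a\ge2$, then $N\le7$, and $f=(1,4)$, $\lambda=(5,3)$ contradicts part (a).
\item $D=11$. If $a\ge4$, then $N\le6$, and $f=(1,4)$, $\lambda=(4,2)$ contradicts part (a).
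\end{itemize}
So either $\pi=0$ and $h=7$, or~\eqref{eq:enough} holds.

\medskip\noindent\emph{Case 3: the only appendage of $u$ is a pair.} By $(C_4)$ we have $h=10$. Either $D=11$ and the pair was contracted, or $D=12$ and it is a diamond. Suppose $a\ge4$. Outside the pair there are at least three representatives of type $A$ if $D=11$, and at least four if $D=12$. In both cases $N\le6$. We apply Lemma~\ref{lem:star}(a) with $v_1$ in the pair.

For $D=11$, two of the three representatives are non-adjacent, and we use $f=(2,4,4)$, $\lambda=(3,2,2)$. For $D=12$ and four pairwise non-adjacent representatives, use $f=(2,4,4,4,4)$, $\lambda=(2,1,1,1,1)$. If two of the four are mates, use $f=(2,3,4)$, $\lambda=(2,2,2)$. Each choice gives a contradiction, so $a\le3$.

\medskip\noindent\emph{Case 4: $u$ has $p\ge2$ pendant neighbours.} Put $j=K-D$, so $j\ge1$. As $h\le10$, we have $p+j=K-h\ge6$, and so $pj\ge p+j-1\ge5$. By~\eqref{eq:pend}, $N\ge6$ and $j\le4$. Hence $D\ge12$ and $\binom D2>4(D+4)\ge4K$. So all edges from $u$ to vertices of degree at most $5$ are safe. The critical edges at $u$ therefore lead to at least six vertices of $H$ that are not clients, and $\pi\le h-6$.\done
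\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

The rules preserve the total weight $-12$, which contradicts Lemma~\ref{lem:balance}. So there is no counterexample.\done

\section{The graph $G$ is not $m$-degenerate}

We now consider case (ii), with $K\ge10^7m$, and construct a precolouring of $G$. The edges are coloured along a degeneracy order. The danger is that a vertex of degree close to $K$ has to use a colour that is forbidden on almost all of its remaining edges. We prevent this by reserving colours in advance.

\subsection{Ordering the edges}

Order the vertices so that each has at most $m$ earlier neighbours and those of degree at most $m$ come last. Direct every edge of $G-M$ from its earlier end, the \emph{tail}, to its later end, the \emph{head}.

An uncovered vertex of degree at most $m$ has only neighbours of degree above $K/3$, so its edges are safe by~\eqref{eq:safe}. Hence both ends of a critical edge have degree above $m$, and each of them has an outgoing edge.

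A \emph{cell} is a pair of mates or a single uncovered vertex. A vertex is \emph{big} if its degree exceeds $K/2$; big vertices are uncovered. For each big vertex $u$ and each cell receiving an edge from $u$, declare one such edge to be \emph{main}. So $u$ is the tail of more than $K/4-m/2$ main edges.

Order the edges of $G-M$ by their tails, with non-main edges before main edges of the same tail. For $vw\in M$, at least two edges of $G-M$ meet $\{v,w\}$, by $(C_2)$. Call the last two of them the \emph{penultimate} and the \emph{final} edge of this cell. Reordering the main edges of one tail does not affect these notions.

\subsection{Reserving colours}

Let every cell independently choose a \emph{side} $\tau\in\{1,2\}$ uniformly at random. Independently, let every two-element cell \emph{waive} its penultimate or its final edge, each with probability $\frac12$. A main edge that is not waived is \emph{protected}. Its side is that of the cell of its head.

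\begin{lemma}\label{lem:lll}
The choices can be made so that every big vertex is the tail of at least $K/32$ protected edges of each side.
\end{lemma}
\begin{proof}
Fix a big vertex $u$ and a side $\tau$. The main edges leaving $u$ enter distinct cells. Each is therefore protected and of side $\tau$ independently, with probability at least $\frac14$. The expected number of such edges is at least $K/17$. By Hoeffding's inequality, there are fewer than $K/32$ with probability at most $e^{-K/1000}$. A cell receives at most $2m$ edges, so this event shares random choices with at most $4mK$ others. Since $e(4mK+1)e^{-K/1000}<1$, the Lov\'asz Local Lemma~\cite{AS} applies.\done
\end{proof}

Fix such choices, and put $q=2^{12}$ and $r=\lceil K/q\rceil$. By a theorem of Marcus, Spielman and Srivastava~\cite[Theorem 1.1]{MSS}, there is a $q$-regular bipartite multigraph $\Gamma$ with parts $A_1,A_2$ of size $r$ whose nontrivial eigenvalues are at most $2\sqrt{q-1}$ in absolute value. The expander mixing lemma gives
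\begin{equation}\label{eq:mix}
e_\Gamma(U_1,U_2)\le\frac qr|U_1||U_2|+128\sqrt{|U_1||U_2|}\qquad(U_1\subseteq A_1,\ U_2\subseteq A_2).
\end{equation}
Identify the colours with $K$ distinct edges of $\Gamma$. The \emph{block} of a vertex of $\Gamma$ is the set of colours incident with it. Blocks have at most $q$ colours, and blocks of distinct vertices in the same part are disjoint.

\begin{lemma}\label{lem:labels}
The protected edges of each side $\tau$ can be labelled with elements of $A_\tau$ so that edges with the same head have distinct labels, and every label appears on at least $127$ edges leaving each big vertex.
\end{lemma}
\begin{proof}
We use a standard splitting argument. Divide the protected edges of side $\tau$ leaving each big vertex into groups of size $r$ and at most one smaller group. There are at least $\lfloor K/(32r)\rfloor\ge127$ full groups. View each edge as joining its group to its head. This gives a bipartite graph of maximum degree at most $r$, since $m\le r$. By K\"onig's theorem it has a proper edge colouring with the elements of $A_\tau$. Every full group sees all of them.\done
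\end{proof}

The block of a protected edge is the block of its label. Protected edges with the same head have the same side, so their blocks are disjoint.

When an edge $e$ with head $v$ is about to be coloured, the following colours are \emph{banned} for it:
\begin{itemize}
\item[(B1)] the colours already used on edges entering $v$;
\item[(B2)] the colours in the blocks of the other protected edges entering $v$;
\item[(B3)] if $e$ is the final edge of a cell, the colour that would give its two vertices equal sums;
\item[(B4)] if $e$ is the penultimate edge of a cell whose final edge $e'$ is protected, every colour that would cause (B3) to ban a colour in the block of $e'$.
\end{itemize}
The difference between the two sums in a cell has the form $\mathrm{const}\pm c(e)\pm c(e')$, so (B4) bans at most $q$ colours for that cell. An edge meets at most two cells. Hence at most $(m-1)(q+1)+2q\le b$ colours are banned, where $b=3qm<K/800$.

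\begin{observation}\label{obs:own}
As long as all bans are respected, no colour in the block of a protected edge $e$ is banned for $e$.
\end{observation}
\begin{proof}
Rule (B1) bans no such colour, because the other edges entering the same head obeyed (B2). Rule (B2) bans none, because the blocks are disjoint. If $e$ is final, then (B3) bans none, because the penultimate edge obeyed (B4). If $e$ is penultimate, then the final edge was waived, so (B4) does not apply.\done
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Process the vertices in order. At a vertex $u$, colour all its outgoing edges properly and with colours that are not banned. If $u$ is uncovered and has an outgoing edge, also make $s(u)$ differ from the sums of its earlier uncovered neighbours. There are at most $m$ of these sums, and they are already fixed. If this can always be done, the result is a precolouring: (B3) takes care of the light edges, and each critical edge is dealt with at its head.

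If $u$ is not big, each outgoing edge has at least $K/2-b>m$ available colours. We colour greedily and use the last edge to adjust $s(u)$.

Let $u$ be big, with $n>m$ outgoing edges. First choose a set $X$ of $n$ colours absent from the edges entering $u$, which will be used on the outgoing edges. If $d(u)<K$, there are at least $n+1$ colours to choose from. This gives at least $n+1$ possible sums, so $X$ can be chosen to make $s(u)$ acceptable. If $d(u)=K$, the only possible $X$ is acceptable, because $G$ is $K$-admissible.

Colour the unprotected outgoing edges greedily from $X$, starting with the non-main ones. This is possible because at least $K/16>b$ colours of $X$ always remain, by Lemma~\ref{lem:lll}. Let $X'$ be the set of colours left over. Its size equals the number of protected edges leaving $u$. These edges enter distinct cells, so their bans are now fixed and do not depend on one another's colours. It remains to match them with $X'$.

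We check Hall's condition for a nonempty set $T\subseteq X'$. If $|T|>b$, every protected edge leaving $u$ accepts a colour of $T$. Let $|T|\le b$. Let $U_1\subseteq A_1$ and $U_2\subseteq A_2$ be the sets of ends in $\Gamma$ of the colours in $T$, and put $t=(|U_1|+|U_2|)/2$. By Observation~\ref{obs:own}, every edge with a label in $U_1\cup U_2$ accepts a colour of $T$. By Lemma~\ref{lem:labels}, at least $254t$ such edges leave $u$. If $254t<|T|$, then $t<b/254$, and~\eqref{eq:mix} gives
\[
|T|\le t\Big(\frac{qt}r+128\Big)\le t\Big(\frac{3q^3m}{254K}+128\Big)<(82+128)\,t,
\]
a contradiction. So Hall's condition holds, and the matching exists.

We have constructed a precolouring of $G$, contrary to Observation~\ref{obs:pre}. This completes the proof of Theorem~\ref{thm:main}, and with it the proofs of Theorems~\ref{thm:planar} and~\ref{thm:deg}.\done

\end{document}
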